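\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\folner}{F\o{}lner}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\below}{{\downarrow}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Finite products sets of every order type]{Finite Products Sets of Every Order Type\\ in Minimally Almost Periodic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

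\begin{abstract}
We prove that in countably infinite, amenable, minimally almost periodic groups the density version of Hindman's theorem holds for every countable order type.
Any set of positive upper density along a two-sided \folner{} sequence contains an injective family $(g_q)_{q\in\Q}$ together with all products $g_{q_1}\cdots g_{q_r}$ with $q_1<\dots<q_r$.
In particular it contains $B_1\cdots B_k$ for all $k$, for a single sequence of infinite sets $B_i$. This answers a question of Kra, Moreira, Richter and Robertson for these groups.

A more general statement also contains the countable case of the two-sided finite products theorem of Bergelson, Christopherson, Robertson and Zorin-Kranich.
We deduce a trichotomy for countable amenable groups, and we show that for left \folner{} sequences the theorem fails for every infinite order type except $\omega$.
\end{abstract}

\maketitle

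\section{Introduction}

Let $\tau$ be a linearly ordered set and let $(g_t)_{t\in\tau}$ be a family of distinct elements of a group $G$. We call
\[
\{ g_{t_1}\cdots g_{t_r} : r\ge1,\ t_1<\dots<t_r \}
\]
a \define{finite products set of type $\tau$}.
The classical case is the type $\omega$ of the natural numbers. Hindman's theorem, in the form given by the Galvin--Glazer proof, reads as follows.

\begin{theorem}[Hindman, \cite{Hin}]
In every finite partition of an infinite group, some cell contains a finite products set of type $\omega$.
\end{theorem}

Erd\H{o}s asked for a density version of this theorem.
In $\Z$ an example of Straus shows that the direct analogue fails even if a shift is allowed (see \cite[Theorem~1.2]{BCRZ}).
The obstruction comes from finite-dimensional representations, which suggests looking at groups that have none.

\begin{definition}
A countable group is \define{minimally almost periodic}, or \define{WM}, if all its finite-dimensional unitary representations are trivial. It is \define{virtually WM} if it has a WM subgroup of finite index.

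A sequence $\Phi$ of finite non-empty subsets of $G$ is a \define{left \folner{} sequence} if $|g\Phi_N\triangle\Phi_N|/|\Phi_N|\to0$ for all $g\in G$. It is \define{two-sided} if the same also holds with $\Phi_Ng$ in place of $g\Phi_N$.
The \define{upper density} of $E\subset G$ along $\Phi$ is $\limsup_N|E\cap\Phi_N|/|\Phi_N|$.
\end{definition}

Amenable WM groups include the finitary alternating group $A(\N)$, all countably infinite locally finite simple groups, and all infinite finitely generated simple amenable groups \cite[Section~2]{BCRZ}.
Bergelson and Furstenberg proved a density Hindman theorem for amenable WM groups, and Bergelson, Christopherson, Robertson and Zorin-Kranich made it two-sided. We quote the countable case.

\begin{theorem}[{\cite[Theorem~2.4]{BF}, \cite[Theorem~1.15]{BCRZ}}]
\label{thm:known}
Let $G$ be a countably infinite amenable WM group and let $E\subset G$ have positive upper density along a left \folner{} sequence $\Phi$.
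Then $E$ contains a finite products set of type $\omega$.
If $\Phi$ is two-sided, there is an injective sequence $(g_n)$ such that $E$ contains all non-empty products
\[
g_{i_1}\cdots g_{i_r}\,g_{j_s}\cdots g_{j_1}\qquad(i_1<\dots<i_r,\quad j_1<\dots<j_s)
\]
in which no index is repeated.
\end{theorem}

In each of these products the generator with the least index stands at one end.
This is what allows one to construct the generators by repeatedly intersecting a set with its translates.
That method is unavailable as soon as some element of $\tau$ has infinitely many elements on each side, because a generator must then be chosen so that it can be inserted between factors that have not been chosen yet.

The difficulty is a familiar one. A finite products set of type $\omega\cdot k$ contains a product $B_1\cdots B_k$ of $k$ infinite sets.
Moreira, Richter and Robertson \cite{MRR} found such products for $k=2$ in every set of positive two-sided density in an amenable group, thereby proving the Erd\H{o}s sumset conjecture.
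For general $k$ they were found in $\Z$ by Kra, Moreira, Richter and Robertson \cite{KMRR1}, and recently in all countable abelian groups \cite{LS,AJS}.
For non-abelian amenable groups the problem is posed in \cite[Section~8]{KMRR1} and \cite[Section~1]{AJS}, and the case $k=3$ is \cite[Question~5.19]{KMRR2}.
Related non-commutative configurations are studied in \cite{Bow,MPP}.

Our main result is that in WM groups every countable order type occurs.

\begin{theorem}
\label{thm:Q}
Let $G$ be a countably infinite amenable WM group and let $E\subset G$ have positive upper density along a two-sided \folner{} sequence.
Then $E$ contains a finite products set of type $\Q$, and hence one of every countable type.
The generators can be chosen so that no two of them commute.
\end{theorem}

Taking $B_i=\{g_q:i<q<i+1\}$ answers the question above for WM groups, for all $k$ at once and with all subproducts included.

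\begin{corollary}
For $G$ and $E$ as in Theorem~\ref{thm:Q} there are infinite sets $B_1,B_2,\dots$ in $G$ such that $B_{i_1}\cdots B_{i_k}\subset E$ whenever $i_1<\dots<i_k$.
\end{corollary}

We prove a more general statement, in which each generator may occupy either of two positions.

\begin{theorem}
\label{thm:main}
Let $G$ and $E$ be as in Theorem~\ref{thm:Q}.
Let $\Delta_1,\Delta_2,\dots$ be non-degenerate compact intervals in $\R$ such that $\Delta_n$ contains no endpoint of $\Delta_k$ for $k<n$.
Then there are pairwise non-commuting elements $g_1,g_2,\dots$ of $G$ such that
\[
g_{n_1}\cdots g_{n_r}\in E
\]
whenever $n_1,\dots,n_r$ are distinct and one can choose an endpoint $e_s$ of each $\Delta_{n_s}$ with $e_1<\dots<e_r$.
\end{theorem}

The intervals $\Delta_n=[-1/n,1/n]$ give the two-sided part of Theorem~\ref{thm:known}.
The closures of the bounded gaps of the Cantor set are pairwise disjoint and ordered like $\Q$, so they give Theorem~\ref{thm:Q}.

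Together with the Straus sets constructed in \cite{BCRZ}, Theorem~\ref{thm:Q} extends the trichotomy of that paper to all countably infinite order types.

\begin{theorem}
\label{thm:trichotomy}
Let $G$ be a countably infinite amenable group and let $\tau$ be a countably infinite linear order. Densities are taken along two-sided \folner{} sequences.
\begin{enumerate}
\item If $G$ is WM, then every set of positive upper density contains a finite products set of type $\tau$.
\item If $G$ is virtually WM but not WM, then every set of positive upper density contains a left shift of a finite products set of type $\tau$, but some set of positive upper density contains no unshifted one.
\item If $G$ is not virtually WM, then there are sets of density arbitrarily close to $1$ that contain no shift of a finite products set of type $\tau$.
\end{enumerate}
\end{theorem}

For left \folner{} sequences, on the other hand, no infinite type can be added to the theorem of Bergelson and Furstenberg.

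\begin{proposition}
\label{prop:left}
The group $A(\N)$ has a subset of density $1$ along a left \folner{} sequence in which every finite products set of infinite type has type $\omega$.
\end{proposition}

Here is the idea of the proof of Theorem~\ref{thm:main}.
The generators chosen so far cut the line into a finite set $I$ of gaps. We keep one variable for each gap, and the requirements on these variables define a set $S\subset G^I$.
Later generators will enter the gaps in every possible chronological order. So $S$ must be large for each of the $|I|!$ ways of iterating an invariant mean, and in a compatible way.
We realize all these iterated means on one probability space and call $S$ large if it has positive measure there.
Largeness survives the insertion of a generator next to a variable (Proposition~\ref{prop:insert}).
It also survives the replacement of a variable by two variables $a,b$, subject to $a$, $b$ and $ab$ all being admissible values of the old one (Proposition~\ref{prop:split}).
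The second fact is the main point, and it is what permits infinitely many gaps.

Several ingredients come from earlier work.
The view of product sets as a problem about exchanging iterated limits is from \cite{MRR}, and condition (S1) below plays a role similar to that of the progressive measures of \cite{KMRR3}.
The removal lemma we use is a version of those of Tao \cite{Tao} and Austin \cite{Aus1}, proved by the Lebesgue density argument of Elek and Szegedy \cite{ES}.
Condition (S4) is modelled on the magic extensions of Host \cite{Hos} and the sated extensions of Austin \cite{Aus2}.
The double recurrence theorem of \cite{BCRZ}, which rests on \cite{CZ}, is quoted as Theorem~\ref{thm:double}.

Section~\ref{sec:prelim} collects facts about recurrence and relative independence.
Section~\ref{sec:corr} develops a correspondence principle for subsets of $G^I$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:WM}, and Theorem~\ref{thm:trichotomy} and Proposition~\ref{prop:left} in Section~\ref{sec:other}.

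\section{Preliminaries}
\label{sec:prelim}

Until the end of Section~\ref{sec:WM} we fix a countably infinite amenable WM group $G$, a two-sided \folner{} sequence $\Phi$, and a non-principal ultrafilter $\mathcal U$ on $\N$. For bounded $u:G\to\R$ put
\[
\int u\intd m=\lim_{N\to\mathcal U}\frac1{|\Phi_N|}\sum_{y\in\Phi_N}u(y).
\]
The mean $m$ is invariant under left and right translations.
Given $E$, we can choose $\mathcal U$ so that $m(E)$ is the upper density of $E$.

\subsection{Algebras}
By an \define{algebra} we mean the real $L^\infty$ space of a probability space, not necessarily separable, together with its expectation $\E$.
Subalgebras are those given by sub-$\sigma$-algebras, and $A\vee B$ is the subalgebra generated by $A$ and $B$.
An \define{embedding} is a unital homomorphism preserving $\E$.
Separability and orthogonality refer to the $L^2$ norm.

For $C\subset A$ put $A\ominus C=\{f\in A:\E(f|C)=0\}$.
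This space is stable under multiplication by $C$. Hence if it is orthogonal to a subalgebra $B$, it is orthogonal to $B\vee C$.
Two algebras with a common subalgebra $C$ have a unique \define{relatively independent product} over $C$, in which $\E(fg)=\E\big(\E(f|C)\E(g|C)\big)$.

\subsection{Recurrence in WM groups}

\begin{theorem}[{\cite[Corollary~4.9]{BCRZ}}]
\label{thm:double}
Let $T_1,T_2$ be commuting measure-preserving actions of $G$ that together form an ergodic action of $G\times G$, and let $0\le f\le1$.
Then there is a number $c\ge(\E f)^4$ such that
\[
\frac1{|\Phi_N|}\sum_{y\in\Phi_N}\big|\E\big(f\cdot(f\circ T_1^y)\cdot(f\circ T_1^yT_2^y)\big)-c\big|\to0 .
\]
\end{theorem}

A \define{pair of translations} on an algebra consists of automorphisms $L^y,R^y$, $y\in G$, that satisfy the same relations as the operators $u\mapsto u(y\,\cdot)$ and $u\mapsto u(\cdot\,y)$. That is, $L^yL^{y'}=L^{y'y}$, $R^yR^{y'}=R^{yy'}$, and each $L^y$ commutes with each $R^{y'}$.

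\begin{lemma}
\label{lem:rec}
Let $L,R$ be a pair of translations on an algebra $A$.
\begin{enumerate}
\item Let $T$ be $L$ or $R$ and let $N$ be the subalgebra of $T$-invariant elements. For $f\in A\ominus N$ and $k\in A$,
\[
\int\|\E(T^yf\cdot k|N)\|_1\intd m(y)=0 .
\]
\item Let $N$ be the subalgebra invariant under both $L$ and $R$, and let $0\le f\le1$. There is $h\in N$ with $h\ge\E(f|N)^4$ and
\[
\int\|\E(f\cdot L^yf\cdot R^yf|N)-h\|_1\intd m(y)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the mean ergodic theorem these conditional expectations do not change when we pass to a separable invariant subalgebra containing the given functions.
We may therefore work on a standard probability space and use the ergodic decomposition.
In (1), almost every component is weakly mixing because $G$ is WM, so its correlations tend to zero in density along $\Phi$ \cite{Dye}.
In (2), apply Theorem~\ref{thm:double} to almost every component, with $T_1^y$ and $T_2^y$ inducing $(R^y)^{-1}$ and $L^y$.
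In both cases conclude by applying dominated convergence to the averages over $\Phi_N$.
\end{proof}

\subsection{Markov families}
Let $P$ be a finite partially ordered set and let $(A_p)_{p\in P}$ be an increasing family of subalgebras of some algebra.
We call the elements of $P$ \define{nodes}.
For a down-set $D\subset P$ put $A_D=\bigvee_{p\in D}A_p$, with $A_\emptyset=\R$.
Write $\below p=\{q:q\le p\}$ and $A_{<p}=\bigvee_{q<p}A_q$.

\begin{definition}
The family is \define{Markov} if, for every $p$, the space $A_p\ominus A_{<p}$ is orthogonal to $\bigvee_{q\not\ge p}A_q$.
\end{definition}

The restriction of a Markov family to a down-set is again Markov.

\begin{lemma}
\label{lem:markov}
\begin{enumerate}
\item A family is Markov if, in some listing of $P$ compatible with the order, each $A_p\ominus A_{<p}$ is orthogonal to the join of the earlier algebras.
\item Compatible isomorphisms $A_p\to A'_p$ between two Markov families extend to an isomorphism $A_P\to A'_P$.
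\item Suppose we are given abstract algebras $A_p$ with compatible embeddings $A_q\to A_p$ for $q\le p$, such that $(A_q)_{q<p}$ is Markov inside $A_p$ for each $p$. Then the $A_p$ can be compatibly embedded in one algebra as a Markov family.
\item Let $(A_p)$ be Markov, let $\mathcal S$ be a countable set, and let a countable group act by automorphisms preserving each $A_p$.
There is an increasing family of separable invariant subalgebras $C_p\subset A_p$ such that $\mathcal S\cap A_D\subset C_D$ for all down-sets $D$ and $C_p\ominus C_{<p}\subset A_p\ominus A_{<p}$ for all $p$. In particular $(C_p)$ is Markov.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in A_p\ominus A_{<p}$. We show $f\perp A_D$ for every down-set $D\not\ni p$, by induction on $|D|$.
This is the hypothesis if all of $D$ is listed before $p$.
Otherwise let $q$ be the last element of $D$.
For $g\in A_q$ and $g'\in A_{D\setminus\{q\}}$ we have $\E(fgg')=\E\big(f\,\E(g|A_{<q})\,g'\big)$, which vanishes by induction.

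(2) Let $p$ be maximal. Then $A_P$ is the relatively independent product of $A_p$ and $A_{P\setminus\{p\}}$ over $A_{<p}$, so the claim follows by induction.

(3) Let $p$ be maximal and construct $A_{P\setminus\{p\}}$ by induction. By (2), its subalgebra $A_{<p}$ is identified with the corresponding subalgebra of $A_p$. Form the relatively independent product and apply (1).

(4) Each element of $A_D$ lies in the subalgebra generated by countably many elements of the $A_p$ with $p\in D$.
Enlarging the $C_p$ countably many times, we can therefore arrange invariance, $\mathcal S\cap A_D\subset C_D$, and $\E(C_p|A_{<p})\subset C_{<p}$.
\end{proof}

\begin{lemma}
\label{lem:removal}
Let $(A_p)$ be a Markov family.
\begin{enumerate}
\item Let $D,D_1,\dots,D_r$ be down-sets, let $f\in A_D$, and let $g_k\in A_{D_k}$ satisfy $|g_k|\le1$. There are $g'_k\in A_{D\cap D_k}$ with $|g'_k|\le1$ and
\[
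\E\Big(f\prod_kg'_k\Big)\ge\E\Big(f\prod_kg_k\Big).
\]
In particular $A_D\ominus A_{D\cap D_1}\perp A_{D_1}$.
\item Let $\pi_p:A_p\to X$ be embeddings into some algebra such that $\pi_p$ extends $\pi_q$ whenever $q\le p$. Let $f_p\in A_p$ be indicator functions. If $\prod_pf_p=0$, then $\prod_p\pi_pf_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:markov}(4) we may assume that each $A_p$ is separable, and hence generated by one real random variable $Y_p$.
Let $F_p$ be the conditional distribution function of $Y_p$ given $(Y_q)_{q<p}$.
Adjoin independent uniform variables $\eta_p$ and form the Rosenblatt transform
\[
\xi_p=(1-\eta_p)F_p(Y_p-)+\eta_pF_p(Y_p).
\]
By the Markov property, $F_p$ is also the conditional distribution function given all variables listed before $p$ in a compatible listing.
Hence the $\xi_p$ are independent and uniform on $(0,1)$.
Taking conditional quantiles shows that $Y_p$ is almost surely a function of $(\xi_q)_{q\le p}$.

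(1) Write $f$ as a function of $(\xi_p)_{p\in D}$ and $g_k$ as a function of $(\xi_p)_{p\in D_k}$.
By Fubini's theorem we can fix the $\xi_p$ with $p\notin D$ without decreasing the expectation.
Then $g_k$ becomes a function of the $Y_p$ and $\eta_p$ with $p\in D\cap D_k$. Now fix the $\eta_p$ in the same way.

(2) Write $f_p=\ind{Z_p}\big((\xi_q)_{q\le p}\big)$ with $Z_p\subset(0,1)^{\below p}$.
Replace $Z_p$ by its set of Lebesgue density points with respect to cubes, which changes it by a null set.
The cylinders over the $Z_p$ now have no common point in $(0,1)^P$. Indeed, each cylinder would fill almost all of a small cube around such a point, and so $\prod f_p$ would be non-zero.

Define $\xi'_p$ by the same formulas as $\xi_p$, using $\pi_pY_p$ in place of $Y_p$.
For each $p$, the variables $(\pi_qY_q)_{q\le p}$ have the same joint law as $(Y_q)_{q\le p}$, since they are all images under $\pi_p$.
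Hence $\pi_pf_p=\ind{Z_p}\big((\xi'_q)_{q\le p}\big)$ almost surely, and the product of these functions vanishes.
\end{proof}

\subsection{Adjoining a variable}
Given an algebra $A$, let $\M A$ be the algebra generated by the bounded functions $F:G\to A$, with expectation
\[
\E F=\int\E(F(y))\intd m(y).
\]
Formally, $\M A$ is the $L^\infty$ space of the measure that this functional defines on the Gelfand spectrum of $\ell^\infty(G,A)$. Every element of its unit ball is an $L^2$ limit of functions $G\to A$ bounded by $1$.
We regard $A$ as the subalgebra of constant functions.
An embedding $\pi:B\to A$ induces, pointwise, an embedding $\M\pi:\M B\to\M A$.

\begin{lemma}
\label{lem:M}
Let $(A_p)_{p\in P}$ be Markov and let $D,D_1,\dots,D_r$ be down-sets. Then, in $\M A_P$,
\[
\M A_D\ominus\Big(A_D\vee\bigvee_k\M A_{D\cap D_k}\Big)\ \perp\ A_P\vee\bigvee_k\M A_{D_k}.
\]
\end{lemma}

\begin{proof}
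For $F\in\M A_D$ let $\nu(F)$ be the supremum of $\E(Fh'\prod_kg'_k)$ over all $h'\in A_D$ and $g'_k\in\M A_{D\cap D_k}$ bounded by $1$.
It suffices to prove
\[
\Big|\E\Big(Fh\prod_kg_k\Big)\Big|^2\le\nu(F)
\]
for $F\in\M A_D$, $h\in A_P$ and $g_k\in\M A_{D_k}$ bounded by $1$.
By continuity we may assume that $F$ and the $g_k$ are functions on $G$.
Put $H(y)=F(y)\prod_kg_k(y)$ and let $\bar H$ be its weak mean in $L^2(A_P)$. The left side equals $|\E(\bar Hh)|^2$, so it is at most
\[
\|\bar H\|_2^2=\int\!\!\int\E\Big(F(y')F(y)\prod_kg_k(y')g_k(y)\Big)\intd m(y)\intd m(y').
\]
For each $y'$ and $y$, Lemma~\ref{lem:removal}(1) lets us replace $g_k(y')g_k(y)$ by some $g'_k(y',y)\in A_{D\cap D_k}$ without decreasing the integrand.
For fixed $y'$, the inner mean is then at most $\nu(F)$, as one sees by taking $h'=F(y')$.
\end{proof}

\section{A correspondence principle in several variables}
\label{sec:corr}

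Let $I$ be a finite set. For $K\subset I$ we abbreviate $K\cup\{i\}$ to $Ki$ and $K\setminus\{i\}$ to $K-i$.
In the following definition one should think of $\Omega_K$ as the algebra of observables that depend on the variables $z_i\in G$, $i\in K$. Its subalgebra $B_{i,K}$ describes the situation in which $z_i$ is chosen before the other variables.

\begin{definition}
A \define{system} on $I$ consists of an algebra $\Omega=\Omega_I$, an increasing family of subalgebras $(\Omega_K)_{K\subset I}$, embeddings $\iota_i:\M\Omega_{I-i}\to\Omega$, and pairs of translations $L_i,R_i$ on $\Omega$ that commute for different $i\in I$. Put
\[
B_{i,K}=\iota_i(\M\Omega_{K-i})\quad(i\in K),\qquad\partial\Omega_K=\bigvee_{K'\subsetneq K}\Omega_{K'},
\]
and let $\Gamma_K$ be the copy of $(G\times G)^K$ that acts through the $L_i,R_i$ with $i\in K$. We require the following.
\begin{enumerate}
\item[(S1)] $\iota_i$ is the identity on $\Omega_{I-i}$, and $B_{i,K}\subset\Omega_K$.
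\item[(S2)] The family of all $\Omega_K$ and $B_{i,K}$ is Markov for the order generated by $\Omega_{K-i}<B_{i,K}<\Omega_K$ and by $B_{i,K'}\le B_{i,K}$ for $K'\subset K$.
\item[(S3)] Each $\Omega_K$ is invariant. On $B_{i,I}\cong\M\Omega_{I-i}$ the maps $L_i^g$ and $R_i^g$ send $F$ to $F(g\,\cdot)$ and $F(\cdot\,g)$, while $L_j^g$ and $R_j^g$ act pointwise for $j\ne i$.
\item[(S4)] Let $C\subset\Omega_K$ be separable and invariant, and let $C'\supset C$ be an abstract separable algebra with an action of $\Gamma_K$ extending the one on $C$. Then there is an equivariant embedding $C'\to\Omega_K$ that is the identity on $C$ and maps $C'\ominus C$ into $\Omega_K\ominus\partial\Omega_K$.
\end{enumerate}
\end{definition}

By (S1) and (S3), $L_i$ and $R_i$ are trivial on $\Omega_{I-i}$.
A system on $I$ restricts to a system on each $K\subset I$.
Put
\[
\partial B_{i,K}=\Omega_{K-i}\vee\bigvee_{i\in K'\subsetneq K}B_{i,K'}.
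\]
From (S2) and Lemma~\ref{lem:removal}(1) we obtain
\begin{align}
\Omega_K\ominus\partial\Omega_K&\ \perp\ \bigvee_{K'\not\supset K}\Omega_{K'},\label{eq:face}\\
B_{i,K}\ominus\partial B_{i,K}&\ \perp\ \partial\Omega_K\vee\bigvee_{j\in K-i}B_{j,K}.\label{eq:bundle}
\end{align}

\begin{lemma}
\label{lem:extend}
Let $\mathcal K$ be a down-set of subsets of $I$, possibly empty. Suppose that systems are given on the members of $\mathcal K$, compatibly with restriction.
Then they are the restrictions of a system on $I$.
\end{lemma}

\begin{proof}
It suffices to add to $\mathcal K$ a minimal set $U\notin\mathcal K$.
Consider the given algebras $\Omega_K$ and $B_{i,K}$ with $K\subsetneq U$, together with the new algebras $B_{i,U}=\M\Omega_{U-i}$ for $i\in U$.
The nodes below $B_{i,U}$ are those of the system on $U-i$ and the algebras $\M\Omega_K$ with $K\subsetneq U-i$. Listing them in this order, with $|K|$ increasing, we see from Lemmas~\ref{lem:M} and~\ref{lem:markov}(1) that they form a Markov family inside $B_{i,U}$.
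So Lemma~\ref{lem:markov}(3) places all these algebras in one algebra $A$ as a Markov family.
Since $m$ is invariant on both sides, the rules in (S3) define compatible actions of $\Gamma_U$ on the nodes. These extend to $A$ by Lemma~\ref{lem:markov}(2).

Any $\Gamma_U$-algebra containing $A$ can serve as $\Omega_U$ in (S1)--(S3).
To obtain (S4), run through all pairs $C\subset C'$ with $C\subset A$, up to isomorphism, and each time form the relatively independent product with $C'$ over $C$.
Repeat this $\omega_1$ times, taking generated algebras at limit stages.
Every separable subalgebra of the result lies in an earlier stage. The copy of $C'$ attached after that stage has $C'\ominus C$ orthogonal to $A\supset\partial\Omega_U$.
\end{proof}

\subsection{Large sets}
Let $\Omega$ be a system on $I$.
For a bounded function $u$ on $G^K$ and an ordering $\sigma$ of $K\subset I$, define $u_\sigma\in\Omega_K$ recursively. If $K=\emptyset$, then $u_\sigma$ is the constant $u$. If $\sigma=(i,\rho)$ begins with $i$, put
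\[
u_\sigma=\iota_i\big(y\mapsto(u|_{z_i=y})_\rho\big).
\]
Thus $\E u_\sigma$ is the mean of $u$, iterated in the order $\sigma$.
Induction on $|K|$ gives three facts. The map $u\mapsto u_\sigma$ is a unital homomorphism. It intertwines the left and right translations of $z_i$ with $L_i$ and $R_i$. If $u$ does not depend on $z_i$, then deleting $i$ from $\sigma$ does not change $u_\sigma$.

\begin{definition}
For $S\subset G^K$ let $[S]$ be the indicator function $\prod_\sigma(\ind S)_\sigma$, where $\sigma$ runs over all orderings of $K$.
A set $S\subset G^I$ is \define{large} if $[S]\ne0$ in some system on $I$.
\end{definition}

Large sets are non-empty, and supersets of large sets are large.
By Lemma~\ref{lem:extend} systems exist, so a set $E\subset G$ is large exactly when $m(E)>0$.

\subsection{Invariant functions in a system}
We begin with a criterion for the Markov property inside a system.

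\begin{lemma}
\label{lem:levels}
Let $(A_p)$ be an increasing family in a system $\Omega$. Suppose that each node has a \define{support} $s(p)\subset I$, increasing in $p$, with $A_p\subset\Omega_{s(p)}$.
Suppose that for every $U$ the nodes with support $U$ can be listed, compatibly with the order, so that each $A_p\ominus A_{<p}$ is orthogonal to the join of $\partial\Omega_U$ and the earlier algebras with support $U$.
Then $(A_p)$ is Markov.
\end{lemma}

\begin{proof}
Concatenate the lists by increasing $|U|$.
Let $f\in A_p\ominus A_{<p}$, and let $g$ lie in the join of the earlier algebras with support $U=s(p)$.
Then $fg\in\Omega_U\ominus\partial\Omega_U$. By \eqref{eq:face}, $fg$ is orthogonal to the join of all algebras in the previous lists.
Now apply Lemma~\ref{lem:markov}(1).
\end{proof}

The purpose of (S4) is to let us duplicate a variable inside the algebra of the remaining variables.

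\begin{lemma}
\label{lem:duplicate}
Let $\Omega$ be a system on $I$, let $l\in I$, and let $\mathcal S\subset\Omega$ be countable.
There are a separable invariant subalgebra $C\supset\mathcal S$ and a $\Gamma_{I-l}$-equivariant embedding $\phi:C\to\Omega_{I-l}$ such that $\phi(\mathcal S\cap\Omega_K)\subset\Omega_{K-l}$ for all $K$, and
\[
\E(f\cdot\phi f)=\|\E(f|\Omega_{I-l})\|_2^2\qquad(f\in C).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:face} the family $(\Omega_K)$ is Markov.
Lemma~\ref{lem:markov}(4) gives separable invariant algebras $C_K\subset\Omega_K$ containing $\mathcal S\cap\Omega_K$, with
\begin{equation}
\label{eq:C1}
C_K\ominus\partial C_K\perp\partial\Omega_K,\qquad\text{where }\partial C_K=\bigvee_{K'\subsetneq K}C_{K'}.
\end{equation}
Put $C=C_I$ and let $\phi$ be the identity on $C_{I-l}$.
By induction on $K\subset I-l$, we define compatible equivariant embeddings $\phi:C_{Kl}\to\Omega_K$, equal to the identity on $C_K$, such that
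\begin{equation}
\label{eq:C2}
\phi(C_{Kl}\ominus\partial C_{Kl})\perp\partial\Omega_K .
\end{equation}
Suppose this has been done for all proper subsets of $K$.
Then $\phi(C_V)$ is defined for every $V\subsetneq Kl$, and we give it the support $V-l$.
By \eqref{eq:C1}, \eqref{eq:C2} and Lemma~\ref{lem:levels}, these algebras form a Markov family.
By Lemma~\ref{lem:markov}(2), $\phi$ extends to an embedding of $\partial C_{Kl}$ in $\Omega_K$. This embedding is equivariant because it is so on generators.
Condition (S4) extends it to $C_{Kl}$ so that \eqref{eq:C2} holds.

By \eqref{eq:C1} and Lemma~\ref{lem:levels}, the $C_K$ and the $\Omega_K$ together form a Markov family.
So for $f\in C$, Lemma~\ref{lem:removal}(1) shows that $f_0=\E(f|\Omega_{I-l})$ lies in $C_{I-l}$.
Therefore
\[
\E(f\cdot\phi f)=\E(f_0\cdot\phi f)=\E\,\phi(f_0f)=\|f_0\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:magic}
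Let $\Omega$ be a system on $Kb$, where $b\notin K$, and let $T$ be $L_b$ or $R_b$.
For $K'\subset K$ let $N_{K'}$ be the algebra of $T$-invariant elements of $\Omega_{K'b}$.
\begin{enumerate}
\item $N_K\ominus\big(\Omega_K\vee\bigvee_{l\in K}N_{K-l}\big)$ is orthogonal to $\partial\Omega_{Kb}$.
\item If $f\in\Omega\ominus\big(N_K\vee\bigvee_{l\in K}\Omega_{Kb-l}\big)$, then $y\mapsto T^yf$ is orthogonal in $\M\Omega$ to
$\Omega\vee\M\Omega_K\vee\bigvee_{l\in K}\M\Omega_{Kb-l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f,k\in\Omega$ and bounded functions $h:G\to\Omega_K$ and $g_l:G\to\Omega_{Kb-l}$ satisfy
\begin{equation}
\label{eq:corr}
\int\E\Big(T^yf\cdot k\cdot h(y)\prod_{l\in K}g_l(y)\Big)\intd m(y)\ne0 .
\end{equation}
Fix $l\in K$ and let $H(y)$ be the product in \eqref{eq:corr} with the factor $g_l(y)$ omitted.
By the Cauchy--Schwarz inequality, $\int\|\E(H(y)|\Omega_{Kb-l})\|_2^2\intd m(y)>0$.
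Apply Lemma~\ref{lem:duplicate} to the countable set consisting of $f$, $k$ and all values of $h$ and of the $g_{l'}$. This gives
\[
\int\E\big(H(y)\cdot\phi H(y)\big)\intd m(y)>0 .
\]
Since $\phi$ commutes with $T$, this is again of the form \eqref{eq:corr}. The function $g_l$ has been replaced by $1$, and each other function $v$ among $f,k,h,g_{l'}$ by $v\cdot\phi v$.

Doing this for each $l\in K$ in turn, we obtain $f_l\in\Omega_{Kb-l}$, $k'\in\Omega$ and a bounded $h':G\to\Omega_K$ such that
\begin{equation}
\label{eq:corr2}
\int\E\big(T^yf'\cdot k'\cdot h'(y)\big)\intd m(y)\ne0,\qquad f'=f\prod_{l\in K}f_l .
\end{equation}
If $f$ is $T$-invariant, then so is every $f_l$. If $k=h=1$, then $k'=h'=1$.

Suppose (1) fails for $f$. Multiplying $f$ by an element of $\Omega_K$, we get \eqref{eq:corr} with $k=h=1$ and with constant functions $g_l$.
Then \eqref{eq:corr2} says that $\E(f\prod_lf_l)\ne0$ with $f_l\in N_{K-l}$, a contradiction.

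If (2) fails for $f$, we again have \eqref{eq:corr} and hence \eqref{eq:corr2}.
The hypothesis on $f$ gives $\E(f'|N_K)=0$, and $h'(y)\in\Omega_K\subset N_K$. This contradicts Lemma~\ref{lem:rec}(1).
\end{proof}

\section{Large sets in WM groups}
\label{sec:WM}

We now show that largeness is preserved by the two operations needed for Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:insert}
Let $S\subset G^I$ be large and let $i\in I$.
For $y\in G$, let $S^y$ be the set of those $z\in S$ that remain in $S$ when $z_i$ is replaced by any one of $y$, $yz_i$ and $z_iy$.
Then the set of $y$ for which $S^y$ is large has positive mean.
\end{proposition}

\begin{proof}
Take a system in which $f=[S]$ is non-zero, and put $Z=\Omega_{I-i}$.
Let $W(y)\in Z$ be the indicator function $[S|_{z_i=y}]$. Then
\[
[S^y]=f\cdot L_i^yf\cdot R_i^yf\cdot W(y).
\]
Moreover $\iota_iW$ is the product of the $(\ind S)_\sigma$ over the orderings that begin with $i$. Hence $\iota_iW\ge f$.

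Apply Lemma~\ref{lem:rec}(2) to $L_i,R_i$. The invariant algebra contains $Z$, so Jensen's inequality gives $\E(h|Z)\ge\E(f|Z)^4$. Using (S1), we obtain
\begin{align*}
\int\E[S^y]\intd m(y)&=\int\E\big(\E(h|Z)\,W(y)\big)\intd m(y)=\E\big(\E(h|Z)\cdot\iota_iW\big)\\
&\ge\E\big(\E(f|Z)^4f\big)\ge(\E f)^5>0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:split}
Let $S\subset G^J\times G$ be large. Then so is
\[
S'=\{(z,z_a,z_b)\in G^J\times G\times G:(z,z_a),\ (z,z_b),\ (z,z_az_b)\in S\}.
\]
\end{proposition}

\begin{proof}
Call the last variable of $S$ by the name $x$, and let $X$ be a system on $Jx$ in which $[S]\ne0$.
Take two copies of $X$, with $x$ renamed $a$ and $b$, and identify their restrictions to $J$.
By Lemma~\ref{lem:extend} they extend to a system $\Omega$ on $Jab$.
For $c\in\{a,b\}$ let $\pi_c:\Omega_{Jc}\to X$ be the resulting isomorphism of systems.
We shall prove that $[S']\ne0$ in $\Omega$. To do so we apply Lemma~\ref{lem:removal}(2) to maps that identify each of $z_a$, $z_b$ and $z_az_b$ with $z_x$.

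For $K\subset J$, let $N^b_K$ be the $L_b$-invariant part of $\Omega_{Kb}$ and let $N^a_K$ be the $R_a$-invariant part of $\Omega_{Ka}$.
Define embeddings $\theta_c:\Omega_{Jc}\to\Omega$ by
\[
\theta_bf=\iota_a(y\mapsto L_b^yf),\qquad\theta_af=\iota_b(y\mapsto R_a^yf).
\]
They express the substitution of $z_az_b$ for $z_b$ and for $z_a$ respectively. The map $\theta_c$ is the identity on $N^c_J$.

\medskip\noindent\textit{Step 1: a finite family of subalgebras.}
By induction on $|U|$ we create the nodes with support $U\subset Jab$.
Each node $p$ gets an algebra $A_p\subset\Omega_U$ and is declared to lie above certain earlier nodes. The order is the one generated by these declarations.
With the exception noted in (d), the node also gets an embedding $\pi_p:A_p\to X_{(U\cap J)x}$.

The nodes $w_U$ in (d) with $U\not\subset J$ are called \define{thick}, and all other nodes are \define{thin}.
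A down-set $D$ of thin nodes is \define{coherent} if the maps $\pi_p$, $p\in D$, extend to an embedding $\pi_D$ of $A_D$. A down-set contained in a coherent one is coherent.
The nodes with support $U$ are the following, in this order.
\begin{enumerate}
\item[(a)] For each $j\in U\cap J$ and each coherent $D$ whose supports have union $U-j$, there is a node $p=(j,D)$ with
\[
A_p=\iota_j(\M A_D),\qquad\pi_p=\iota_j\circ\M\pi_D\circ\iota_j^{-1}.
\]
Here the first $\iota_j$ in the formula for $\pi_p$ is that of $X$.
This node lies above the nodes of $D$ and above $(j,D')$ for all down-sets $D'\subsetneq D$. These nodes are listed by increasing $|D|$.
\item[(b)] If $U=Kc$ with $K\subset J$ and $c\in\{a,b\}$, there is a node $n^c_K$ with algebra $N^c_K$ and map $\pi_c$.
It lies above all other thin nodes with support contained in $U$.
\item[(c)] If $U=Kab$ with $K\subset J$, then for each $c\in\{a,b\}$ there is a node $q^c_K$ with algebra $\theta_c(\Omega_{Kc})$ and map $\pi_c\circ\theta_c^{-1}$.
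It lies above $n^c_K$ and above $q^c_{K'}$ for $K'\subsetneq K$.
\item[(d)] There is a node $w_U$ with algebra $\Omega_U$, which lies above all other nodes with support contained in $U$.
Its map is $\pi_c$ if $U\subset Jc$. It has no map if $U$ contains both $a$ and $b$.
\end{enumerate}

If $p$ is thin and has support in $Kc$, then $A_p\subset N^c_K$ and $\pi_p$ is the restriction of $\pi_c$.
This follows by induction, since $L_b$ and $R_a$ are trivial on $\Omega_J$ and act pointwise on each $B_{j,Jab}$ with $j\in J$, and since $\pi_c$ commutes with $\iota_j$.
It follows that the algebras $A_p$ increase with $p$ and that $\pi_p$ extends $\pi_q$ for $q\le p$.
Every node below a thin node is thin. Hence $\below p$ is coherent whenever $p$ is thin.

\medskip\noindent\textit{Step 2: the family is Markov.}
We verify the hypothesis of Lemma~\ref{lem:levels} for the listing above, by induction on $|U|$.
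By the inductive hypothesis and that lemma, the nodes with support contained in any given proper subset of $U$ form a Markov family.
Let $p$ have support $U$ and let $f\in A_p\ominus A_{<p}$.

Suppose that $p=(j,D)$.
Apply Lemma~\ref{lem:M} to the family of nodes with support in $U-j$.
Let the $D_k$ be the sets $\below w_V$ with $V\subsetneq U-j$, together with the sets $D'$ for which $(j,D')$ is an earlier node with support $U$.
No $D_k$ contains $D$, so
\[
A_D\vee\bigvee_k\iota_j(\M A_{D\cap D_k})\subset A_{<p}.
\]
Hence $f$ is orthogonal to the join of $\partial B_{j,U}$ and the earlier algebras $A_{(j,D')}$.
Thus $fg\in B_{j,U}\ominus\partial B_{j,U}$ for every $g$ in the join of these earlier algebras.
The remaining earlier algebras with support $U$ lie in the $B_{j',U}$ with $j'\ne j$. So \eqref{eq:bundle} gives the required orthogonality.

Suppose that $p=n^c_K$.
All earlier nodes with support $U$ lie below $p$, so it suffices to show $f\perp\partial\Omega_U$.
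This follows from Lemma~\ref{lem:magic}(1), because $A_{<p}$ contains $\Omega_K$ and every $N^c_{K-l}$.

Suppose that $p=q^b_K$. Then
\[
A_{<p}=\theta_b\Big(N^b_K\vee\bigvee_{l\in K}\Omega_{Kb-l}\Big),\qquad
\partial B_{a,U}=\iota_a\Big(\Omega_{Kb}\vee\M\Omega_K\vee\bigvee_{l\in K}\M\Omega_{Kb-l}\Big).
\]
Lemma~\ref{lem:magic}(2) shows that $f\in B_{a,U}\ominus\partial B_{a,U}$.
All earlier algebras with support $U$ lie in the $B_{i,U}$ with $i\ne a$, so \eqref{eq:bundle} applies again. The case $p=q^a_K$ is symmetric.

Finally, if $p=w_U$, then $A_{<p}$ contains $\partial\Omega_U$ and all earlier algebras with support $U$, and there is nothing to prove.

\medskip\noindent\textit{Step 3: removal.}
The function $[S']$ is the product, over all orderings $\sigma$ of $Jab$, of the images under $u\mapsto u_\sigma$ of the three functions
\[
\ind S(z,z_a),\qquad\ind S(z,z_b),\qquad v=\ind S(z,z_az_b).
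\]
We claim that each of these factors lies in an algebra $A_p$ whose map $\pi_p$ sends it to $(\ind S)_{\sigma'}\in X$ for some ordering $\sigma'$ of $Jx$.
For the first two functions, take $p=w_{Ja}$ and $p=w_{Jb}$.

For $v$, suppose that $a$ precedes $b$ in $\sigma$; the other case is symmetric.
Write $\sigma=(j_1,\dots,j_r,a,\rho)$, where $\rho$ is an ordering of $Kb$ and $K\subset J$.
Fix values of $z_{j_1},\dots,z_{j_r}$, and let $u$ be the corresponding section of $\ind S$, viewed as a function on $G^{Kb}$.
Setting $z_a=y$ in the corresponding section of $v$ gives $L_b^yu$. So the image of that section of $v$ for the ordering $(a,\rho)$ is $\theta_b(u_\rho)$.
This element belongs to the algebra of the thin node $q^b_K$, whose map sends it to $\pi_b(u_\rho)$.

Now release the variables $z_{j_r},\dots,z_{j_1}$ one at a time. Releasing $z_j$ takes us from a thin node $p$ to the thin node $(j,\below p)$, whose map acts pointwise by $\pi_p$.
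In the end $v_\sigma$ is sent to $(\ind S)_{\sigma'}$, where $\sigma'=(j_1,\dots,j_r,\rho)$ with $b$ renamed $x$. This proves the claim.

The nodes that have a map form a down-set, and hence a Markov family.
The product of the images of the factors of $[S']$ is at least $[S]$, which is non-zero.
By Lemma~\ref{lem:removal}(2), $[S']\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m$ with $m(E)>0$.
The endpoints of $\Delta_1,\dots,\Delta_n$ cut $\R$ into a set $I_n$ of $2n+1$ open gaps.
Suppose that $g_1,\dots,g_n$ have been chosen.
Given $z\in G^{I_n}$, label each gap $i$ by $z_i$ and both endpoints of each $\Delta_k$ by $g_k$.
An \define{admissible product} is obtained by selecting a non-empty collection of gaps and endpoints, with at most one endpoint of each interval, and multiplying their labels from left to right.
Let $S_n$ be the set of $z\in G^{I_n}$ for which every admissible product lies in $E$.

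We choose the $g_n$ so that every $S_n$ is large.
Since large sets are non-empty, all the products in the theorem will then lie in $E$.
The set $S_0=E$ is large.

Suppose that $S_n$ is large.
The interval $\Delta_{n+1}$ lies inside one gap $x\in I_n$. Its endpoints cut $x$ into three gaps $a,c,b$, from left to right.
Two applications of Proposition~\ref{prop:split} show that the following set $S\subset G^{I_{n+1}}$ is large: it consists of those $z$ that give a point of $S_n$ when $z_x$ is set equal to any of
\[
z_a,\quad z_c,\quad z_b,\quad z_az_c,\quad z_az_b,\quad z_cz_b,\quad z_az_cz_b .
\]
By Proposition~\ref{prop:insert}, applied to the variable $c$, the set $S^y$ is large for a set of $y$ of positive mean.

Take $g_{n+1}=y$ for such a $y$.
In an admissible product at stage $n+1$, the contribution of $\Delta_{n+1}$ is either empty or one of $z_c$, $y$, $yz_c$ and $z_cy$.
Hence $S^y\subset S_{n+1}$, and $S_{n+1}$ is large.

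It remains to make the generators non-commuting.
The infinite WM group $G$ is not abelian and has no proper subgroup of finite index. Consequently its centre, and the centralizer of each non-central element, have mean zero.
We may therefore choose $g_{n+1}$ outside the centre and outside the centralizers of $g_1,\dots,g_n$.
\end{proof}

\section{Other groups and one-sided \folner{} sequences}
\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
Part (1) follows from Theorem~\ref{thm:Q}, since $\tau$ embeds in $\Q$.

Suppose that $H\le G$ is WM and has finite index, and that $E$ has positive upper density along a two-sided \folner{} sequence $\Phi$.
Then so does $E\cap tH$ for some $t\in G$.
Since $|t^{-1}\Phi_N\cap H|/|\Phi_N|\to1/[G:H]$, the sets $t^{-1}\Phi_N\cap H$ form a two-sided \folner{} sequence in $H$. Along it $t^{-1}E\cap H$ has positive upper density.
Theorem~\ref{thm:Q} now gives the positive assertion in (2).

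Every infinite linear order contains a strictly monotone sequence.
So a finite products set of type $\tau$ contains either a finite products set of type $\omega$ or the inverse of one.
Both are sets of measurable recurrence \cite[Section~2]{BCRZ}.
By \cite[Theorem~1.17]{BCRZ}, in case (2) some set of positive upper density contains no set of measurable recurrence. By the same theorem, in case (3) there are sets of density arbitrarily close to $1$ no shift of which contains one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:left}]
We use the set from \cite[Example~4.12]{BCRZ}.
Let $A_n$ be the alternating group on $\{1,\dots,n\}$. Put $\Psi_n=A_{n-1}(1\ n)(2\ 3)$ and $E=\bigcup_{n\ge5}\Psi_n$.
Then $\Psi$ is a left \folner{} sequence along which $E$ has density $1$.
Every element of $E$ sends $1$ to the largest point that it moves.

Let $c\in\Psi_k$ and $b\in\Psi_n$ with $5\le k<n$.
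The largest point moved by $bc$ is $n$, while $bc(1)=b(k)\ne b(1)=n$. Hence $bc\notin E$.
So for each $c\in E$ only finitely many $b\in E$ satisfy $bc\in E$.
If $E$ contains a finite products set of infinite type $\tau$, every element of $\tau$ therefore has finitely many predecessors, and $\tau$ is isomorphic to $\omega$.
\end{proof}

We leave two questions open.
The first is whether Theorem~\ref{thm:main} extends to the substantial subsets of locally compact groups considered in \cite{BCRZ}.
The second is whether the set $E$ in Theorem~\ref{thm:Q} must contain an infinite sequence together with all products of distinct terms in all orders at once.
Our argument allows each generator two positions, which reflects the two translations in Theorem~\ref{thm:double}.

\begin{thebibliography}{KMRR3}

\bibitem[AJS]{AJS} E.~Ackelsberg, A.~Jamneshan and O.~Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

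\bibitem[Aus1]{Aus1} T.~Austin, \emph{Deducing the multidimensional Szemer\'edi theorem from an infinitary removal lemma}, J. Anal. Math. 111 (2010), 131--150.

\bibitem[Aus2]{Aus2} T.~Austin, \emph{Non-conventional ergodic averages for several commuting actions of amenable groups}, J. Anal. Math. 130 (2016), 243--274.

\bibitem[BCRZ]{BCRZ} V.~Bergelson, C.~Christopherson, D.~Robertson and P.~Zorin-Kranich, \emph{Finite products sets and minimally almost periodic groups}, J. Funct. Anal. 270 (2016), 2126--2167. Numbering follows the version of February 2014, arXiv:1402.4736.

\bibitem[BF]{BF} V.~Bergelson and H.~Furstenberg, \emph{WM groups and Ramsey theory}, Topology Appl. 156 (2009), 2572--2580.

\bibitem[Bow]{Bow} M.~Bowen, \emph{Monochromatic non-commuting products}, arXiv:2405.03772.

\bibitem[CZ]{CZ} Q.~Chu and P.~Zorin-Kranich, \emph{Lower bound in the Roth theorem for amenable groups}, Ergodic Theory Dynam. Systems 35 (2015), 1746--1766.

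\bibitem[Dye]{Dye} H.~A.~Dye, \emph{On the ergodic mixing theorem}, Trans. Amer. Math. Soc. 118 (1965), 123--130.

\bibitem[ES]{ES} G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. 231 (2012), 1731--1772.

\bibitem[Hin]{Hin} N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.

\bibitem[Hos]{Hos} B.~Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009), 31--49.

\bibitem[KMRR1]{KMRR1} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Infinite sumsets in sets with positive density}, J. Amer. Math. Soc. 37 (2024), 637--682.

\bibitem[KMRR2]{KMRR2} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, arXiv:2311.06197.

\bibitem[KMRR3]{KMRR3} B.~Kra, J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{The density finite sums theorem}, arXiv:2504.06424.

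\bibitem[LS]{LS} S.~Li and Y.~Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem[MPP]{MPP} A.~Martin-Pizarro and D.~Palac\'in, \emph{Infinite sumsets via model theory}, arXiv:2611.11543.

\bibitem[MRR]{MRR} J.~Moreira, F.~K.~Richter and D.~Robertson, \emph{A proof of a sumset conjecture of Erd\H{o}s}, Ann. of Math. 189 (2019), 605--652.

\bibitem[Tao]{Tao} T.~Tao, \emph{A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma}, J. Anal. Math. 103 (2007), 1--45.

\end{thebibliography}

\end{document}
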